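\documentclass[amsmath,amssymb,aps,pra,preprint]{revtex4}
\newcommand{\equref}[1]{Eq.~(\ref{eq:#1})}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Certifying the dimensionality of two-photon entanglement with untrusted
phase-plate analyzers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A binary phase plate, a single-mode fiber and one detector per photon suffice to
certify very high dimensional entanglement, without a model of the source or the
analyzers and without fair sampling. We prove Bell-type inequalities that, for an
$N$-mode state of fidelity $F$ detected with efficiency $\eta$, certify a Schmidt
number $[1-o(1)]NF$ whenever $NF\gg\ln^6(N/\eta)$. For isotropic states this is
asymptotically the true Schmidt number, so that not even trusted tomography does
better to leading order.
\end{abstract}
\maketitle

In 2001, the photon pairs from spontaneous parametric down-conversion (SPDC) were
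shown to be entangled in their orbital angular momentum \cite{MAI01}. Four years
later, Oemrawsingh \emph{et al.}\ \cite{OEM05} probed this entanglement with just
two detectors, each behind a half-integer spiral phase plate and a single-mode
fiber. They observed parabolic coincidence fringes and estimated a dimensionality
above 3700. That number came from a model of the source. The authors pointed out
that the fringes did not determine it, and that they could not establish
nonlocality. Later work with sector plates extracted an effective dimensionality
from the fringes, again within a model \cite{POR08}.

The model-free measure of dimensionality is the Schmidt number $D$: the smallest
integer such that the state is a mixture of pure states of Schmidt rank at most
$D$. A fidelity $F$ with an $N$-mode maximally entangled state implies $D\ge NF$
\cite{TER00}. This witness is widely used \cite{BAV18}, but it requires trusted
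analyzers, and very small deviations in these can fake a high dimensionality
\cite{MOR26}. A Bell test removes the need for trust \cite{BRU08}, so far at a
high price. Self-tests \cite{COL17} need nearly ideal statistics, and the
noise-tolerant test of Ref.~\cite{ARN18} certifies a fraction of the number of
entangled qubits, that is, a fractional power of the dimension. Recent numerical
estimates reach $D=8$ \cite{DAL26}. Multi-outcome inequalities acquire a loophole
when tested with one detector per arm \cite{TAV25}; it has been closed with
multi-outcome detection in four dimensions \cite{MIA26}. High dimension is known
to help against loss, both for nonlocality as such \cite{MAS02} and when one
analyzer is trusted \cite{SRI22}.

The closest earlier result rests on the Khot--Vishnoi game. With $N$ detectors per
arm, its quantum value exceeds the local one by a factor of order $NF/\ln^2N$
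\cite{BUH12}, whereas Schmidt number $D$ allows a factor of at most $4D$
\cite{PAL14}. This certifies a fraction of order $1/\ln^2N$ of the dimensionality,
before loss is taken into account. No better game closes that gap by the same
argument, because the factor is $O(N/\sqrt{\ln N})$ for the maximally entangled
state \cite{PAL14}. Here we show that the fraction can nevertheless be brought to
\emph{unity}, with one detector per arm, and even for a fidelity and an efficiency
that tend to zero as $N$ grows. Our results are theoretical.

A single rotating edge cannot do this, since the parabolic fringe has a local
model. Let each pair carry two independent, uniformly random angles, and let a
detector fire if the orientation of its plate is within $\pi/2$ of both. Each
detector then fires with probability $\frac14$. At relative orientation
$|\Delta|\le\pi$, both fire with probability $\frac14(1-|\Delta|/\pi)^2$. Adding
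empty trials and local losses reproduces any constant singles probabilities
$S_A,S_B$ and any fringe height between $4S_AS_B$ and $\min(S_A,S_B)$. Such counts
violate no Bell inequality, including the generalized ones suggested in
Ref.~\cite{OEM05}.

The key element in our scheme is therefore a plate with many $\pi$ edges, placed at
random. It has $N$ sectors or other zones, each carrying a fraction $1/N$ of the
power of the fiber mode. Zone $j$ multiplies the field by $x_j=\pm1$. With
$|j\rangle$ the normalized part of the fiber mode in that zone, the analyzer
projects onto $|x\rangle=N^{-1/2}\sum_jx_j|j\rangle$. In each trial the signal
pattern $x$ and the idler pattern $y$ are drawn uniformly, independently of each
other and of the source; $\E$ denotes the average over patterns. A coincidence
receives the score
\begin{equation}
w(x,y)=\sum_{i<j}x_ix_jy_iy_j=\tfrac12\left[(x\cdot y)^2-N\right].
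\end{equation}
Let $C(x,y)$ be the coincidence probability, $M=\E C>0$ its average, and $S_A,S_B$
the average singles probabilities. We need only two numbers,
\begin{equation}
V=\frac{\E[wC]}{M},\qquad R=\frac{S_A+S_B}{2M}\ge1,
\end{equation}
namely the mean score per coincidence and the ratio of singles to coincidences.
Empty trials affect neither.

Our main result is the following. \emph{Let $C(x,y)=\Tr[\rho\,A_x\otimes B_y]$,
where $0\le A_x,B_y\le\openone$ are arbitrary click operators on spaces of
arbitrary dimension, and $\rho$ has Schmidt number at most $D$. Then}
\begin{align}
V&\le(q-1)^2\,D\,(R/D)^{2/q}&&\text{for all real }q\ge2,\label{eq:general}\\
V&\le\sqrt{15\,D\,R},\label{eq:simple}\\
V&\le D+14\,q^3R^{3/q}\sqrt D&&\text{for all integers }q\ge\max(3,\ln D).
\label{eq:sharp}
\end{align}
The analyzers need not behave as described above, and their losses may depend on
the patterns in any way. For $D=1$ these are Bell inequalities, since every local
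model can be realized with a separable state.

Equation~(\ref{eq:sharp}) has unit coefficient in front of $D$. To invert it for
$V>0$, put $L=\max(3,\lceil\ln R\rceil)$. Equation~(\ref{eq:general}) with $q=2$
gives $V\le R$. Hence either $D\ge V$, or $D<V\le R$ and $q=L$ is admissible. As
$14e^3<300$, in both cases
\begin{equation}\label{eq:certified}
D\ge V-300\,L^3\sqrt V.
\end{equation}

Let us see what properly working analyzers yield. With efficiency $\eta$ per arm,
$A_x=\eta|x\rangle\langle x|$ and $B_y=\eta|y\rangle\langle y|$. For any state of
the $N\times N$ zone modes we have $S_A=S_B=\eta/N$ and $M=\eta^2/N^2$. Moreover,
$V$ is the expectation value of
\begin{equation}
\sum_{i\ne j}\big(|ii\rangle\langle jj|+|ij\rangle\langle ji|\big)
\ge N|\Phi\rangle\langle\Phi|-\openone,\qquad
|\Phi\rangle=N^{-1/2}\sum_j|jj\rangle .
\end{equation}
Indeed, with $\Pi=\sum_j|jj\rangle\langle jj|$, the first terms sum to
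$N|\Phi\rangle\langle\Phi|-\Pi$ and the second to at least $-(\openone-\Pi)$. Thus
$R=N/\eta$ and $V\ge NF-1$, where $F=\langle\Phi|\rho|\Phi\rangle$. By
\equref{certified}, the counts alone certify
\begin{equation}\label{eq:main}
D\ge[1-o(1)]\,NF\qquad\text{whenever}\qquad NF/\ln^6(N/\eta)\to\infty .
\end{equation}
The isotropic state $v|\Phi\rangle\langle\Phi|+(1-v)\openone/N^2$ has Schmidt
number exactly $\lceil NF\rceil$ \cite{TER00}, so \equref{main} is optimal. At
fixed $F$ it allows an efficiency as low as $\exp[-o(N^{1/6})]$.

The constant in \equref{certified} is large, and that bound becomes useful only
far beyond laboratory dimensions. At moderate $N$ one should use
Eq.~(\ref{eq:general}) or (\ref{eq:simple}). The isotropic state has $V=v(N-1)$,
and the latter gives
\begin{equation}
D\ge\frac{\eta v^2(N-1)^2}{15N}.
\end{equation}
For illustration, assume $v=0.9$ and $\eta=0.5$, which is below the efficiency
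needed for any Clauser--Horne--Shimony--Holt violation. Then 400 zones certify
$D\ge11$, and 3700 zones certify $D\ge100$.

We now turn to the proof, which begins by absorbing all losses into the state. Let
$\psi$ be pure, of Schmidt rank at most $D$ and with $M>0$, and restrict all
operators to its local supports. Put $\bar A=\E A_x$ and $\bar B=\E B_y$. The
filtered state
\begin{equation}
|\phi\rangle=M^{-1/2}(\bar A\otimes\bar B)^{1/2}|\psi\rangle
=\sum_mt_m|m\rangle|m\rangle
\end{equation}
is normalized and has at most $D$ Schmidt coefficients $t_m>0$. Let
$T=\operatorname{diag}(t_m)$. Let $\tilde A_x$ be the matrix of
$\bar A^{-1/2}A_x\bar A^{-1/2}$ between the Schmidt vectors of $\phi$, with
inverses taken on the support, and define $\tilde B_y$ likewise. Then
$\E\tilde A_x=\E\tilde B_y=\openone$, and
\begin{equation}
C(x,y)=M\Tr[a(x)b(y)],\qquad a=T^{1/2}\tilde A_xT^{1/2},\qquad
b=T^{1/2}\tilde B_y^{\mathsf T}T^{1/2}.
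\end{equation}
Because $A_x\le\openone$, the matrix $\tilde A_x$ is bounded by that of
$\bar A^{-1}$. Using this for one factor in
$\Tr a^2=\Tr(T\tilde A_xT\tilde A_x)$ and averaging the other gives
$\E\Tr a^2\le\langle\phi|\bar A^{-1}\otimes\openone|\phi\rangle\le S_B/M$. Writing
$\|\cdot\|$ for the Hilbert--Schmidt norm and $R_a=S_B/M$, we thus have a matrix
function of size at most $D$ with
\begin{equation}\label{eq:hyp}
a(x)\ge0,\qquad\|\E a\|=1,\qquad\E\Tr a\le\sqrt D,\qquad\E\|a\|^2\le R_a .
\end{equation}
The same holds for $b$, with $R_b=S_A/M$.

For a pair $e=\{i,j\}$ of distinct zones, write $x_e=x_ix_j$ and
$a_e=a_{ij}=a_{ji}=\E[x_ea]$, and set $a_{ii}=0$. Then
\begin{equation}
V=\sum_e\Tr(a_eb_e)\le\tfrac12(W_a+W_b),\qquad W_a=\sum_e\|a_e\|^2 .
\end{equation}
Let $g(R)$ be any of the right-hand sides of
Eqs.~(\ref{eq:general})--(\ref{eq:sharp}). Each is increasing and concave. It
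therefore suffices to derive $W_a\le g(R_a)$ from \equref{hyp}, since
$V\le g(R)$ then follows for pure states. For a mixture with probabilities
$p_\nu$, $V$ is the average of the $V_\nu$ with weights $p_\nu M_\nu/M$. The same
average of the $R_\nu$ is at most $R$, as components with $M_\nu=0$ add only
singles. Jensen's inequality then gives $V\le g(R)$ again. From here on we write
$W=W_a$.

We use two standard tools. Let $\|h\|_q=(\E|h|^q)^{1/q}$ for a scalar function,
with $q\ge2$. For $f,h\ge0$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\E[fh]\le(\E f)^{1-2/q}(\E f^2)^{1/q}\|h\|_q .
\end{equation}
Bonami's inequality \cite{BON70} states that a real polynomial of degree $n$ in
independent random signs obeys $\|h\|_q\le(q-1)^{n/2}\|h\|_2$. Such a moment bound
carries over to the norm $h=(\sum_sh_s^2)^{1/2}$ of a vector of polynomials,
because $\|h\|_q^2\le\sum_s\|h_s\|_q^2$.

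For $h=\sum_ec_ex_e$ the fourth moment obeys the sharper bound
$\E h^4\le15(\E h^2)^2$. To see this, replace $c_e$ by $|c_e|$ and then the signs
by standard Gaussians. This preserves $\sigma^2=\E h^2$ and cannot decrease
$\E h^4$. Diagonalizing the traceless form gives $\sum_s\mu_s(\gamma_s^2-1)$, with
independent standard Gaussians $\gamma_s$ and $\sigma^2=2\sum_s\mu_s^2$. Its
fourth moment is $3\sigma^4+48\sum_s\mu_s^4\le15\sigma^4$.

Now introduce $H(x)=\sum_ex_ea_e$ and $Z(x)=\|H(x)\|$, so that
\begin{equation}\label{eq:dual}
W=\E Z^2=\E\Tr(aH)\le\E\big[\|a\|Z\big]\le\E[Z\Tr a].
\end{equation}
Equation~(\ref{eq:holder}) with $f=\|a\|$ yields
$W\le D^{1/2-1/q}R_a^{1/q}\|Z\|_q$. Inserting $\|Z\|_q\le(q-1)\sqrt W$ proves
\equref{general}, and inserting $\|Z\|_4\le15^{1/4}\sqrt W$ proves
\equref{simple}.

If $Z$ were constant, \equref{dual} would give $W\le D$. To obtain
\equref{sharp}, we show that positivity of $a$ limits the fluctuations of $Z^2$.
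Fix an integer $q\ge\max(3,\ln D)$ and put $r=R_a^{1/q}\ge1$. For a matrix
$U\ge0$, the function $f=\Tr(aU)\ge0$ has $\E f\le\|U\|$ and
$\E f^2\le R_a\|U\|^2$. Hence
\begin{equation}\label{eq:master}
\E\big[|h|\Tr(aU)\big]\le r\,\|U\|\,\|h\|_q .
\end{equation}
We apply this to bound three positive semidefinite matrices,
\begin{equation}
\Gamma_{ee'}=\Tr(a_ea_{e'}),\qquad P=\sum_ea_e^2,\qquad
J_{im}=\sum_j\Tr(a_{ij}a_{mj}).
\end{equation}

For the first, take a real unit vector $c$, and let $h=\sum_ec_ex_e$ and
$X=\sum_ec_ea_e=\E[ha]$. Then
$\|X\|^2=\E[h\Tr(aX)]\le\E[|h|\Tr(a|X|)]\le rq\|X\|$. The eigenvalues of $\Gamma$
are therefore at most $r^2q^2$. As they sum to $W$,
\begin{equation}\label{eq:gamma}
\|\Gamma\|\le rq\sqrt W .
\end{equation}

For the second, note that $\|P\|^2=\E\Tr(aPH)$. The Cauchy--Schwarz inequality
gives $|\Tr(aPH)|\le h\,[\Tr(aP)\Tr a]^{1/2}$, where now $h=\|P^{1/2}H\|$. Since
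$\E h^2=\|P\|^2$, we have $\|h\|_q\le q\|P\|$. We apply Cauchy--Schwarz to the
average as well, and use \equref{master} with $U=P$ and with $U=\openone$. This
gives $\|P\|^2\le r\|P\|^{1/2}D^{1/4}\,q\|P\|$, that is,
\begin{equation}\label{eq:P}
\|P\|\le r^2q^2\sqrt D .
\end{equation}

For the third, we may assume $J\neq0$ and start from
$\|J\|^2=\E\Tr[a\sum_{i\ne j}x_ix_j\sum_mJ_{im}a_{mj}]$. A uniformly random set of
zones contains $i$ but not $j$ with probability $\frac14$. So there is a set $I$
for which $\|J\|^2\le4\,\E\Tr(aG)$, where
\begin{equation}
G=\sum_{j\notin I}x_jY_j,\qquad Y_j=\sum_mz_ma_{mj},\qquad
z_m=\sum_{i\in I}J_{im}x_i .
\end{equation}
By Cauchy--Schwarz, $Y_j^2\le|z|^2\sum_ma_{mj}^2$, so that
$\sum_jY_j^2\le2|z|^2P$. The even moments of $z_m$ are bounded by Gaussian ones,
and $(2q-1)!!\le q^q$, whence $\||z|^2\|_q\le q\|J\|^2$.

Once the signs in $I$ are fixed, the $Y_j$ are fixed Hermitian matrices of size at
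most $D$, multiplied by independent signs. For such matrices and any $\theta>0$,
Lieb's concavity theorem implies \cite{TRO12}
\begin{equation}
\E\Tr\exp\Big(\theta\sum_{j\notin I}x_jY_j
-\frac{\theta^2}{2}\sum_{j\notin I}Y_j^2\Big)\le D .
\end{equation}
Let $\Lambda(x)$ be the positive part of the largest eigenvalue of the exponent.
From $t^q\le(q/e)^qe^t$ for $t\ge0$ we get $\|\Lambda\|_q\le(q/e)D^{1/q}\le q$. By
construction, $G\le\theta|z|^2P+(\Lambda/\theta)\openone$.
Equations~(\ref{eq:master}) and (\ref{eq:P}) then give
$\|J\|^2\le4rq\sqrt D\,(\theta r^2q^2\|J\|^2+1/\theta)$. The choice
$1/\theta=rq\|J\|$ leads to
\begin{equation}\label{eq:J}
\|J\|\le8r^2q^2\sqrt D .
\end{equation}

These bounds control $Z^2-W=\sum_{e\ne e'}\Gamma_{ee'}x_ex_{e'}$. The terms in
which $e$ and $e'$ share a zone sum to $\sum_{i\ne m}J_{im}x_ix_m$, which has mean
square at most $2\|J\|^2$. The other terms have degree four. Each monomial arises
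from six ordered pairs $(e,e')$, so their sum has mean square at most
$6\|\Gamma\|^2$. By Bonami's inequality and Eqs.~(\ref{eq:gamma}) and
(\ref{eq:J}),
\begin{equation}
\|Z^2-W\|_q\le r^2q^3\big(8\sqrt{2D}+\sqrt{6W}\big).
\end{equation}
Finally, \equref{dual}, Cauchy--Schwarz and \equref{master} with $U=\openone$ give
\begin{equation}
W^2\le(\E\Tr a)\,\E[Z^2\Tr a]\le DW+Dr\|Z^2-W\|_q .
\end{equation}
If $W\le D$ there is nothing to prove. Otherwise, division by $W$ yields
$W\le D+(8\sqrt2+\sqrt6)r^3q^3\sqrt D$. Since $8\sqrt2+\sqrt6<14$, this completes
the proof of \equref{sharp}.

The correction term in \equref{sharp} is of the right order in $D$, up to
logarithms. Divide the zones into $D$ blocks of $n$, and let $\sqrt n\,\xi_m$ be
the sum of the signs in block $m$. Let the analyzers share a maximally entangled
state of rank $D$. Let each project onto its own vector $\xi$ if $|\xi|^2>D$, and
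remain silent otherwise. Then $\bar A\propto\openone$, $a=b$ and $V=W$. By
Bessel's inequality, $W\ge\sum_{m<m'}\|\E[\xi_m\xi_{m'}a]\|^2$. For $n\to\infty$
the vector $\xi$ becomes Gaussian, and this sum tends to $(D-1)\mu^2/(D+2)^2$,
where $\mu$ is the mean of $|\xi|^2$ given $|\xi|^2>D$. For large $D$ the central
limit theorem gives $\mu=D+[2+o(1)]\sqrt{D/\pi}$. Hence
$V\ge D+[4-o(1)]\sqrt{D/\pi}$, while $R\simeq2D$.

Nor can the logarithmic condition in \equref{main} be dropped altogether. Isotropic
states have a local model for all projective measurements up to $NF\simeq\ln N$
\cite{ALM07}. Our test comes within one logarithm of this limit. For $R\ge e^2$,
\equref{general} with $q=\ln R$ gives $V\le e^2D\ln^2R$, so nonlocality is
detected as soon as $NF>1+e^2\ln^2(N/\eta)$. This is the scaling of the
Khot--Vishnoi game, now with one lossy detector per arm.

The $2^N$ patterns need only be sampled \cite{NOTE}. A tangent to $g$ gives a linear
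inequality $V\le\alpha+\beta R$ with $\alpha,\beta\ge0$. Suppose that an isotropic
state violates it by $V-\alpha-\beta R=\delta V>0$, so that
$\alpha+\beta\le\alpha+\beta R\le N$. With $c_A,c_B\in\{0,1\}$ the clicks, assign to
each trial the value
\begin{equation}
u=(w-\alpha)c_Ac_B-\tfrac12\beta(c_A+c_B)\ge-\tfrac32N .
\end{equation}
If the Schmidt number in each trial, given the past, is at most $D$, then $u$ has
nonpositive conditional mean. For $0<\lambda\le1/(3N)$ the product of $1+\lambda u$
over all trials is then positive with mean at most one, so its inverse is a valid
$p$~value \cite{ZHA11}.

For the isotropic state, on the other hand, $C=M(1+2vw/N)$, with $\E w^2\le N^2/2$
and $\E w^3\le N^3$. So $u$ has mean $\delta VM$ and mean square at most
$3M(\frac52N^2+\alpha^2+\beta^2R)\le11N^2M$. Take $\lambda=\delta V/(22N^2)$ and
use $\ln(1+t)\ge t-t^2$ for $t\ge-\frac12$. The expected logarithm of the product
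then grows by at least $(\delta V/N)^2/44$ per coincidence. The required number of
coincidences is thus of order $(\delta v)^{-2}$, independent of $N$ and $\eta$. The
costs are that each coincidence takes $N^2/\eta^2$ pairs, and that a strict test
needs fresh patterns in every trial.

In conclusion, we have shown that the dimensionality which Ref.~\cite{OEM05}
estimated from a model of SPDC can be bounded from singles and coincidence counts
alone, with the same two-detector layout, once the spiral plates are replaced by
random binary ones. The bound needs neither trusted analyzers nor fair sampling.
For large dimension it reaches the value $NF$ of the trusted fidelity witness, and
hence the full Schmidt number of isotropic states. It remains open how far the
constant and the power of the logarithm in \equref{certified} can be reduced; this
will decide whether the certified fraction can approach unity at laboratory
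dimensions.

\section*{Acknowledgments}
The sign vectors and the use of Bonami's inequality against local models come from
Ref.~\cite{BUH12}. A Khot--Vishnoi inequality with a failure outcome, linearized
by tangents, appears in Ref.~\cite{DIS26}. For $D=1$ our bound on $W$ is the known
level-two inequality for Boolean functions \cite{BON70}. Hypercontractivity for
matrix-valued functions was developed, in another form, in Ref.~\cite{BEN08}. The
random set $I$ is the standard decoupling device for quadratic forms.

\begin{thebibliography}{99}
\bibitem{MAI01} A. Mair, A. Vaziri, G. Weihs, and A. Zeilinger, Nature
\textbf{412}, 313 (2001).
\bibitem{OEM05} S.~S.~R. Oemrawsingh, X. Ma, D. Voigt, A. Aiello, E.~R. Eliel,
G.~W. 't~Hooft, and J.~P. Woerdman, Phys. Rev. Lett. \textbf{95}, 240501 (2005);
arXiv:quant-ph/0506253.
\bibitem{POR08} J.~B. Pors \emph{et al.}, Phys. Rev. Lett. \textbf{101}, 120502
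(2008); D. Giovannini \emph{et al.}, New J. Phys. \textbf{14}, 073046 (2012).
\bibitem{TER00} B.~M. Terhal and P. Horodecki, Phys. Rev. A \textbf{61}, 040301(R)
(2000).
\bibitem{BAV18} J. Bavaresco \emph{et al.}, Nat. Phys. \textbf{14}, 1032 (2018);
N. Herrera Valencia \emph{et al.}, Quantum \textbf{4}, 376 (2020).
\bibitem{MOR26} J. Moreno \emph{et al.}, arXiv:2606.20396.
\bibitem{BRU08} N. Brunner \emph{et al.}, Phys. Rev. Lett. \textbf{100}, 210503
(2008).
\bibitem{COL17} A. Coladangelo, K.~T. Goh, and V. Scarani, Nat. Commun.
\textbf{8}, 15485 (2017); A. Natarajan and T. Vidick, in \emph{Proceedings of STOC
2017}, p.~1003.
\bibitem{ARN18} R. Arnon-Friedman and H. Yuen, in \emph{Proceedings of ICALP
2018}; arXiv:1712.09368.
\bibitem{DAL26} N. D'Alessandro, A. Tavakoli, and S. Designolle, arXiv:2612.22907.
\bibitem{TAV25} A. Tavakoli, R. Uola, and J. Pauwels, arXiv:2407.16305.
\bibitem{MIA26} J.-L. Miao \emph{et al.}, arXiv:2601.02350.
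\bibitem{MAS02} S. Massar, Phys. Rev. A \textbf{65}, 032121 (2002).
\bibitem{SRI22} V. Srivastav \emph{et al.}, Phys. Rev. X \textbf{12}, 041023
(2022), demonstrate steering with one detector per arm. M. Ioannou \emph{et al.},
Phys. Rev. Lett. \textbf{129}, 190401 (2022), show that pure loss does not make the
set of all projective measurements simulable in a lower dimension.
\bibitem{BUH12} H. Buhrman, O. Regev, G. Scarpa, and R. de Wolf, Theory Comput.
\textbf{8}, 623 (2012); D. Cavalcanti, A. Ac\'in, N. Brunner, and T. V\'ertesi,
Phys. Rev. A \textbf{87}, 042104 (2013).
\bibitem{PAL14} C. Palazuelos, J. Funct. Anal. \textbf{267}, 1959 (2014);
arXiv:1206.3695. The linear upper bound goes back to M. Junge \emph{et al.},
Commun. Math. Phys. \textbf{300}, 715 (2010).
\bibitem{BON70} A. Bonami, Ann. Inst. Fourier \textbf{20}, 335 (1970);
R. O'Donnell, \emph{Analysis of Boolean Functions} (Cambridge University Press,
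2014), Sec.~9.5.
\bibitem{TRO12} J.~A. Tropp, Found. Comput. Math. \textbf{12}, 389 (2012),
Corollary~3.3: $\E\Tr e^{X_0+X}\le\Tr\exp(X_0+\ln\E e^X)$ for a fixed Hermitian
$X_0$ and a random Hermitian $X$. Apply this to one sign at a time, using
$\ln\cosh(\theta Y_j)\le\theta^2Y_j^2/2$ and the monotonicity of $\Tr\exp$.
\bibitem{ALM07} M.~L. Almeida, S. Pironio, J. Barrett, G. T\'oth, and A. Ac\'in,
Phys. Rev. Lett. \textbf{99}, 040403 (2007).
\bibitem{NOTE} The proof of \equref{simple} involves products of at most eight
signs. It therefore also holds for any eightwise independent family of patterns.
Such families exist with $O(N^4)$ members; see N. Alon, L. Babai, and A. Itai,
J. Algorithms \textbf{7}, 567 (1986).
\bibitem{ZHA11} This is the test-supermartingale method of Y. Zhang, S. Glancy, and
E. Knill, Phys. Rev. A \textbf{84}, 062118 (2011).
\bibitem{DIS26} \emph{Distillability Implies Many-Copy Bell Nonlocality},
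arXiv:2612.26335.
\bibitem{BEN08} A. Ben-Aroya, O. Regev, and R. de Wolf, arXiv:0705.3806.
\end{thebibliography}

\end{document}
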